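\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3cm,top=3.8cm,right=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Leb}{\mathcal{L}^d}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sep}{sep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Large similar copies of finite sets]{A short proof that dense sets contain large similar copies of finite sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{pattern, upper Banach density, similarity, spherical average}
\subjclass[2020]{28A12, 05D10}

\begin{abstract}
Falconer, Kova\v{c} and Yavicoli proved that a measurable subset of $\R^d$ ($d\geq 2$) with upper Banach density above $(n-2)/(n-1)$ contains similar copies of each $n$-point pattern at all large scales, uniformly over patterns with given bounds on their separation and diameter. We give a short, self-contained proof, which also removes the bound on the diameter. By counting the placements of the pattern that fail, we need only the upper bound on local densities contained in the definition of Banach density. No variance estimate, explicit kernel or Fourier analysis is required.
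\end{abstract}

\maketitle

\section{Introduction}

By a \emph{pattern} we mean a finite set $P=\{x_0,\ldots,x_{n-1}\}\subseteq\R^d$ of $n\geq 2$ points. The least and greatest distances between distinct points of $P$ are written $\sep P$ and $\diam P$. Throughout, $d\geq 2$, the Euclidean norm is $\|\cdot\|$, Lebesgue measure is $\Leb$, and $B_r(x)$ is the closed ball with centre $x$ and radius $r$, shortened to $B_r$ if only its volume matters. A Lebesgue-measurable set $E\subseteq\R^d$ has \emph{upper Banach density}
\begin{equation}\label{density}
\rho:=\limsup_{r\to\infty}\,\sup_{x\in\R^d}\frac{\Leb(E\cap B_r(x))}{\Leb(B_r)}.
\end{equation}
We are interested in how large $\rho$ must be for $E$ to contain a congruent copy of $rP$ for every large $r$.

For two-point patterns any positive density will do. This was shown by Furstenberg, Katznelson and Weiss \cite{FKW90} with ergodic theory, by Falconer and Marstrand \cite{FM86} geometrically, and by Bourgain \cite{B86} with the Fourier transform. Later proofs include one by Quas \cite{Q09}, based on the second moment method, and a direct Fourier-analytic one by Lyall and Magyar \cite[Section 2]{LM18}. Positive density is no longer enough for three equally spaced collinear points \cite{B86}, or indeed for any pattern that does not lie on a sphere \cite{Gra94}. Falconer, Kova\v{c} and Yavicoli found a density that works for all patterns of a given size.

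\begin{theorem}[{\cite[Theorem 1.4]{FKY22}}]\label{fky}
Suppose that $E\subseteq\R^d$ is measurable with $\rho>\frac{n-2}{n-1}$, and let $0<S\leq D$. There is $R=R(E,S,D,n)>0$ with the following property. Whenever $r\geq R$ and $P$ is an $n$-point pattern with $S\leq\sep P\leq\diam P\leq D$, we have $rQ(P)+z\subseteq E$ for some $z\in\R^d$ and $Q\in SO(d)$.
\end{theorem}

The density in this theorem cannot be lowered by much. The same paper shows that the critical density is at least $1-10n^{-1/5}\log n$, and Kova\v{c} and Santos Sep\v{c}i\'{c} \cite{KS26} have raised this to $1-O(n^{-1}\log n)$. We will not revisit these lower bounds.

Our purpose is to give a simple proof of Theorem \ref{fky}. It yields a little more, since all that is asked of the pattern is that one of its points is far from the others. Let $\mu$ be the Haar probability measure on $SO(d)$.

\begin{theorem}\label{main}
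Suppose that $E\subseteq\R^d$ is measurable with $\rho>\frac{n-2}{n-1}$. There is $t_0=t_0(E,n)>0$ such that, if $P=\{x_0,\ldots,x_{n-1}\}$ satisfies $\|x_i-x_0\|\geq t_0$ for $1\leq i\leq n-1$, then
\[
Q(P-x_0)+z\subseteq E
\]
for a set of pairs $(z,Q)\in\R^d\times SO(d)$ of positive $(\Leb\times\mu)$-measure.
\end{theorem}

Applying this to $rP$ gives Theorem \ref{fky} with $R=t_0/S$, whatever the value of $D$.

The proof in \cite{FKY22} shows that most large spheres centred in a suitable ball meet $E$ in a proportion close to $\rho$, and finishes with a union bound over rotations. The first step needs an explicit kernel obtained from intersecting annuli, estimates that are uniform over a compact range of radii, and bounds on the mean and variance of spherical averages. The shortest alternative that we can extract from the literature is to feed \cite[Proposition 2.1]{LM18} into the same union bound. There one first proves that $E$ is uniformly distributed, in mean square, in some large cube, and then counts pairs of points of $E$ using the decay of the Fourier transform of the sphere.

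Both routes establish that $E$ is evenly spread, and we avoid this step. We count pairs with one point in $E$ and the other \emph{outside} $E$. This count only has to be bounded from above, and for that it is enough that no large ball has density much more than $\rho$, which is immediate from \eqref{density}. What remains is a smoothing property of spherical averages that does not involve $E$, and this follows from the mere existence of a density for the sum of two random unit vectors.

The other ingredients have precedents. The union bound is that of \cite[Lemma 2.2]{FKY22}. Choosing a very large window after the scale has been fixed is as in \cite[Section 2.2]{LM18}. The principle that averages over large spheres ignore fine detail underlies \cite{B86}, Bukh's zooming-out lemma \cite{Buk08} and \cite[Lemma 2.1]{LM18}. Our proof of it is a soft form of the device in \cite{FM86} and \cite[Section 3]{FKY22} of squaring a spherical average to produce an integrable kernel.

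\smallskip
In Section \ref{sec:count} we deduce Theorem \ref{main} from the smoothing property, which is then proved in Section \ref{sec:smooth}. We use only Fubini's theorem, polar coordinates, the Cauchy--Schwarz inequality, the bound $\|k*f\|_2\leq\|k\|_1\|f\|_2$, and the continuity of translation in $L^1(\R^d)$.

\section{Proof of Theorem \ref{main}: counting failed placements}\label{sec:count}

Let $\sigma_t$ be the uniform probability measure on the sphere of radius $t$ about the origin, and let $\beta_L:=\chi_{B_L(0)}/\Leb(B_L)$. Thus $\sigma_t*f$ and $\beta_L*f$ are the averages of $f$ over spheres of radius $t$ and balls of radius $L$. The smoothing property says that the first of these hardly changes if $f$ is replaced by the second, once $t$ is large compared with $L$.

\begin{proposition}\label{smooth}
Given $L,\e>0$ there is $t_0=t_0(d,L,\e)>0$ such that
\[
\|\sigma_t*f-\sigma_t*\beta_L*f\|_2\leq\e\|f\|_2
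\]
for all $t\geq t_0$ and all bounded Borel functions $f\colon\R^d\to\R$ of bounded support.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main} assuming Proposition \ref{smooth}]
After discarding a null set we may suppose that $E$ is Borel. The hypothesis gives $\rho>0$ and $(n-1)(1-\rho)<1$, so we can fix $\e>0$ with
\begin{equation}\label{eps}
(n-1)\big(\rho(1-\rho)+2\e\big)<\rho.
\end{equation}
By \eqref{density} there is $L>0$ such that
\begin{equation}\label{upper}
\beta_L*\chi_E\leq\rho+\e\quad\text{everywhere on }\R^d.
\end{equation}
Take $t_0$ from Proposition \ref{smooth}; it depends only on $E$ and $n$. Let $P$ be as in the theorem, translated so that $x_0=0$. Put $t_i:=\|x_i\|\geq t_0$ for $1\leq i\leq n-1$, and $h:=\max_{i\geq1} t_i$.

For a ball $B_s(y)$ write
\[
A:=E\cap B_s(y),\qquad C:=B_{s+h}(y)\setminus A,\qquad V:=\Leb(B_{s+h}).
\]
Since $h$ is fixed, \eqref{density} provides a sequence of balls with $s\to\infty$ along which
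\begin{equation}\label{window}
\Leb(A)/V\to\rho\qquad\text{and hence}\qquad\Leb(C)/V\to1-\rho.
\end{equation}

If $z\in A$ and $Q\in SO(d)$, then each point $z+Qx_i$ lies in $A$ or in $C$. For $1\leq i\leq n-1$ let $F_i$ be the set of $(z,Q)\in A\times SO(d)$ with $z+Qx_i\in C$. The distribution of $Qx_i$ under $\mu$ is $\sigma_{t_i}$, so substituting $x=z+Qx_i$ gives
\begin{align*}
(\Leb\times\mu)(F_i)&=\int_C(\sigma_{t_i}*\chi_A)(x)\,dx\\
&\leq\int_C(\sigma_{t_i}*\beta_L*\chi_A)(x)\,dx+\e\|\chi_A\|_2\|\chi_C\|_2\\
&\leq(\rho+\e)\Leb(C)+\e V\;\leq\;\rho\,\Leb(C)+2\e V.
\end{align*}
The second line uses the Cauchy--Schwarz inequality and Proposition \ref{smooth}. The third uses \eqref{upper}, together with the facts that $A\subseteq E$ and that $\sigma_{t_i}$ is a probability measure.

Every pair $(z,Q)\in A\times SO(d)$ outside $F_1\cup\cdots\cup F_{n-1}$ satisfies $Q(P)+z\subseteq A\subseteq E$, and these pairs have measure at least
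\[
\Leb(A)-(n-1)\big(\rho\,\Leb(C)+2\e V\big).
\]
By \eqref{window} this quantity, divided by $V$, tends to $\rho-(n-1)\big(\rho(1-\rho)+2\e\big)$, which is positive by \eqref{eps}.
\end{proof}

\section{Proof of Proposition \ref{smooth}}\label{sec:smooth}

\begin{proof}[Proof of Proposition \ref{smooth}]
The measure $\sigma_1*\sigma_1$ is the distribution of $u+v$, where $u$ and $v$ are independent uniformly random unit vectors. As $d\geq2$, the angle $\theta$ between them has a density on $(0,\pi)$, proportional to $\sin^{d-2}\theta$. Therefore $\|u+v\|=2\cos(\theta/2)$ has a density on $(0,2)$. The distribution of $u+v$ is also rotation invariant, so by polar coordinates it has a density $k\in L^1(\R^d)$. Scaling shows that $\sigma_t*\sigma_t$ has density $k_t(x):=t^{-d}k(x/t)$.

Put $g:=f-\beta_L*f$, so that $\|g\|_2\leq2\|f\|_2$ and $k_t*g=(k_t-\beta_L*k_t)*f$. By Fubini's theorem and the symmetry of $\sigma_t$ under $x\mapsto-x$,
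\[
\|\sigma_t*g\|_2^2=\int g(x)\,(k_t*g)(x)\,dx\leq2\,\|k_t-\beta_L*k_t\|_1\,\|f\|_2^2.
\]
Finally, $\beta_L*k_t$ is an average of translates of $k_t$ by vectors of length at most $L$, so
\[
\|k_t-\beta_L*k_t\|_1\leq\sup_{\|w\|\leq L}\|k_t-k_t(\cdot-w)\|_1=\sup_{\|w\|\leq L/t}\|k-k(\cdot-w)\|_1.
\]
Translation is continuous in $L^1$, so the right-hand side is at most $\e^2/2$ for all $t$ beyond some $t_0(d,L,\e)$.
\end{proof}

\begin{remark}
Although not needed above, the Fourier transform gives an explicit $t_0$, by a calculation like the one in \cite[Lemma 2.1]{LM18}. The classical estimate $|\widehat{\sigma_1}(\xi)|\leq c_d(1+\|\xi\|)^{-(d-1)/2}$, see \cite[Chapter VIII]{Ste93}, and the elementary bound $|1-\widehat{\beta_L}(\xi)|\leq\min\{2,2\pi L\|\xi\|\}\leq(4\pi L\|\xi\|)^{1/2}$ give
\[
\big|\widehat{\sigma_t}(\xi)\big(1-\widehat{\beta_L}(\xi)\big)\big|\leq c_d\,(4\pi L/t)^{1/2}\qquad(\xi\in\R^d).
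\]
By Plancherel's theorem, Proposition \ref{smooth} holds with $t_0=4\pi c_d^2L\e^{-2}$. The same value then serves in Theorem \ref{main}, for any $\e$ and $L$ satisfying \eqref{eps} and \eqref{upper}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{B86} J.~Bourgain, A Szemer\'{e}di type theorem for sets of positive density in $\R^k$, \emph{Israel J. Math.} \textbf{54} (1986), 307--316.

\bibitem{Buk08} B.~Bukh, Measurable sets with excluded distances, \emph{Geom. Funct. Anal.} \textbf{18} (2008), 668--697.

\bibitem{FKY22} K.~Falconer, V.~Kova\v{c} and A.~Yavicoli, The density of sets containing large similar copies of finite sets, \emph{J. Anal. Math.} \textbf{148} (2022), 339--359.

\bibitem{FM86} K.~J.~Falconer and J.~M.~Marstrand, Plane sets with positive density at infinity contain all large distances, \emph{Bull. London Math. Soc.} \textbf{18} (1986), 471--474.

\bibitem{FKW90} H.~Furstenberg, Y.~Katznelson and B.~Weiss, Ergodic theory and configurations in sets of positive density, in \emph{Mathematics of Ramsey Theory}, Algorithms Combin. \textbf{5}, Springer, Berlin, 1990, 184--198.

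\bibitem{Gra94} R.~L.~Graham, Recent trends in Euclidean Ramsey theory, \emph{Discrete Math.} \textbf{136} (1994), 119--127.

\bibitem{KS26} V.~Kova\v{c} and A.~A.~Santos Sep\v{c}i\'{c}, Near-optimal density theorems for large dilates of large point configurations, preprint (2026), arXiv:2604.18544.

\bibitem{LM18} N.~Lyall and \'{A}.~Magyar, Product of simplices and sets of positive upper density in $\R^d$, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{165} (2018), 25--51; arXiv:1605.04890.

\bibitem{Q09} A.~Quas, Distances in positive density sets in $\R^d$, \emph{J. Combin. Theory Ser. A} \textbf{116} (2009), 979--987.

\bibitem{Ste93} E.~M.~Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, Princeton, NJ, 1993.

\end{thebibliography}

\end{document}
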